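\documentclass[a4paper,12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{ithm}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\OO}{\mathcal O}
\newcommand{\A}{\mathcal A}
\newcommand{\C}{\mathcal C}
\newcommand{\D}{\mathcal D}
\newcommand{\LL}{\mathcal L}
\newcommand{\JJ}{\mathfrak J}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\Det}{\mathrm{Det}}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Ind}{\mathrm{Ind}}
\newcommand{\Res}{\mathrm{Res}}
\newcommand{\Cl}{\mathrm{Cl}}
\newcommand{\nr}{\mathrm{nr}}

\begin{document}
\title{\textsc{Normal integral bases of infinite tame extensions and the
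recovery of root numbers from rings of integers}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that a tame Galois extension of a number field, of arbitrary degree,
has a trace-compatible system of normal integral bases as soon as each finite
layer has a normal integral basis. Taylor's theorem thereby extends to infinite
extensions. We then prove a converse to Taylor's theorem which uses no hermitian
structure. If $N/E$ is finite, tame and, for instance, locally abelian or
nilpotent, then all its symplectic root numbers are determined by the Galois
module class of the integers of a suitable tame $2$-extension of $N$. This holds
even for quaternion extensions of degree $16$, whose own ring of integers carries
no information on root numbers. For an explicit class of profinite Galois groups,
and under the same local hypothesis, the two results make the symplectic root
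numbers a complete invariant of the ring of integers.
\end{abstract}

\section{Introduction}

Fix a number field $E$ of degree $d$ and a tamely ramified Galois extension
$N/E$ with finite group $G$. The ring of integers $\OO_N$ is a locally free
$\Z[G]$-module of rank $d$, and Taylor's theorem \cite{Taylor} computes its
class:
\begin{equation}\label{taylor}
(\OO_N)=t_GW_{N/E}\quad\text{in }\Cl(\Z[G])\enspace.
\end{equation}
Here $W_{N/E}$ sends a symplectic character to its Artin root number, and $t_G$
is the map of Cassou-Nogu\`es. The inverse different $\C_{N/E}$ has the same
class \cite{Chase}. So does its square root $\A_{N/E}$ in odd degree, by a
theorem of Erez \cite{Erez}, and in locally abelian extensions, by a theorem of
Caputo and Vinatier \cite{CV}. In general $(\A_{N/E})$ involves a correction
term \cite{ABCK}. This paper deals with two questions which \eqref{taylor} leaves
open: can normal integral bases be chosen coherently in a tower, and can the root
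numbers be read off from the module?
\medskip

For the first question, allow $N/E$ to be infinite, with group $\Gamma$, and call
its finite Galois subextensions \emph{layers}. A \emph{normal integral basis} of
$N/E$ is a family of $\Z[\Gal(F/E)]$-bases of $\OO_F$, one for each layer $F$,
which is compatible with the trace maps. This is the same as an isomorphism of
$\Gamma$-modules
$$\OO_N\cong C(\Gamma,\Z)^d\enspace,$$
where $C(\Gamma,\Z)$ is the module of locally constant functions. The
corresponding theorem for fields is due to Lenstra \cite{Lenstra} (see
\cite{Lund2} for a recent refinement), and Lundstr\"om \cite{Lund1} extended the
Hilbert--Speiser theorem to infinite abelian extensions of $\Q$. We know of no
earlier result for nonabelian towers of number fields. In such a tower there are
no explicit generators. A layer usually has infinitely many bases, so compactness
is not available either.

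\begin{ithm}\label{nib}
Let $N/E$ be a tame Galois extension, finite or infinite, with group $\Gamma$.
\begin{enumerate}
\item[(i)] $N/E$ has a normal integral basis if and only if every layer has one.
\item[(ii)] Assume that $E\ne\Q$, or that $\Gamma$ has no irreducible symplectic
character of degree $2$. Then $N/E$ has a normal integral basis if and only if
$t_{\Gal(F/E)}W_{F/E}=1$ for every layer $F$.
\item[(iii)] In all cases $\OO_N\oplus\OO_N\cong C(\Gamma,\Z)^{2d}$.
\end{enumerate}
\end{ithm}

For example, the compositum of all tame Galois extensions of $\Q$ of odd degree
has a normal integral basis. So does the maximal extension of any number field
which is unramified at all places, since its symplectic root numbers equal $1$.
\medskip

The second question is as old as the subject. Fr\"ohlich \cite{F72} showed that a
tame extension of $\Q$ with quaternion group $H_8$ has a normal integral basis
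exactly when its symplectic root number is $1$. The example in \cite{CV} of a
nontrivial class $(\A_{N/\Q})$ rests on the analogous injectivity of $t_G$ for
the binary tetrahedral group. However, for $G=H_{16}$ the class $(\OO_N)$ is
trivial whatever the root number is \cite{F80}. Fr\"ohlich therefore added the
trace form to the module, and Cassou-Nogu\`es and Taylor \cite{CNT} proved that
the resulting hermitian module determines the root numbers. We show that one can
enlarge the field instead of adding a form.

We shall use the following local condition on a tame extension. For an infinite
extension it is imposed on all layers.
\begin{enumerate}
\item[(O)] If $v$ is a prime of $E$ and $\ell$ is an odd prime dividing the
ramification index of $v$, then the absolute norm of $v$ has odd order modulo
$\ell$.
\end{enumerate}
It holds when the ramification indices are powers of $2$. It also holds when the
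decomposition groups are nilpotent, hence for locally abelian extensions and for
nilpotent ones.

\begin{ithm}\label{recover}
Let $N/E$ be a tame Galois extension with finite group $G$. There is a finite
tame $2$-extension $\tilde N/N$, Galois over $E$ with group $\tilde G$, which has
the following property. Let $\tilde N'/E'$ be any tame $\tilde G$-extension of
number fields such that
$$(\OO_{\tilde N'})=(\OO_{\tilde N})\quad\text{in }\Cl(\Z[\tilde G])\enspace,$$
and let $N'/E'$ be its subextension with group $G$. Then $W_{N'/E'}$ and
$W_{N/E}$ agree on the characters induced from symplectic characters of a Sylow
$2$-subgroup of $G$. If $N/E$ and $N'/E'$ satisfy \textup{(O)}, then
$$W_{N'/E'}=W_{N/E}\enspace.$$
\end{ithm}

An element $g$ of a profinite group is \emph{real} if it is conjugate to
$g^{-1}$. It is \emph{strongly real} if $hgh^{-1}=g^{-1}$ for some $h$ with
$h^2=1$. It is \emph{rational} if it is conjugate to every topological generator
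of $\overline{\langle g\rangle}$. The loss of information for $H_{16}$ is caused
by its elements of order $8$, which are real without being rational or strongly
real. When there are no such elements, we obtain a complete classification.

\begin{ithm}\label{complete}
Let $\Gamma$ be a profinite group. Suppose that, in a Sylow pro-$2$ subgroup of
$\Gamma$, every real element is rational or strongly real. Let $N/E$ and $N'/E'$
be tame $\Gamma$-extensions satisfying \textup{(O)}, with $[E:\Q]=[E':\Q]=d$.
Assume that $d\ge2$, or that $\Gamma$ has no irreducible symplectic character of
degree $2$. Then
$$\OO_N\cong\OO_{N'}\text{ as $\Gamma$-modules}\iff W_{N/E}=W_{N'/E'}\enspace.$$
Moreover $N/E$ has a normal integral basis if and only if $W_{N/E}=1$.
\end{ithm}

All these results are confined to tame ramification, and we do not recover every
root number when (O) fails. The second limitation is a feature of the map $t_G$:
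for the quaternion group of order $20$ it loses a sign in every cover
(Proposition \ref{invisible}).
\medskip

Here is the plan of the proofs. In Section \ref{sec:limit} we show that a locally
free $\Z[G]$-module has a group of automorphisms \emph{of finite index} whose
elements extend over \emph{all} finite covers of $G$. This gives Theorem
\ref{nib}. Cyclotomic units take care of the reduced norms, and strong
approximation takes care of the elements of norm one. Strong approximation fails
for definite quaternion algebras. We isolate these, uniformly in the cover, by an
identity which they satisfy.

In Section \ref{sec:signs} we use the group logarithm to relate the kernel of
$t_G$, for a $2$-group $G$, to real elements. In Section \ref{sec:real} we prove
that every real element of the Galois group of a maximal tame $2$-extension is
strongly real. Section \ref{sec:root} passes from $2$-groups to arbitrary groups,
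proves Theorems \ref{recover} and \ref{complete}, and ends with examples.

\section{Reduction to finite layers}\label{sec:limit}

Let $\Gamma$ be a profinite group with countably many open subgroups. We call a
discrete $\Gamma$-module $M$ \emph{locally free of rank $d$} if $M^U$ is a
locally free $\Z[\Gamma/U]$-module of rank $d$ for every open normal subgroup
$U$. The aim of this section is the following algebraic result, which is proved
in \S\ref{passage}.

\begin{theorem}\label{patch}
Let $M$ and $M'$ be locally free of rank $d\ge1$. If $M^U\cong M'^U$ as
$\Gamma/U$-modules for every open normal subgroup $U$, then $M\cong M'$.
\end{theorem}

\subsection{Cyclotomic units which lift to every cover}

Let $G$ be a finite group and let $g\in G$. For distinct primes $a,b$ not dividing
the order of $g$, consider the cyclotomic polynomial
$$\Phi_{ab}(T)=\frac{(1-T^{ab})(1-T)}{(1-T^a)(1-T^b)}\enspace.$$
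Its value at $1$ is $1$, and its value at any other root of unity of order prime
to $ab$ is a cyclotomic unit. Hence $\Phi_{ab}(g)$ is a unit of
$\Z[\langle g\rangle]$. It is one of the alternating units of \cite{Hoechsmann}.
Set
$$u_{a,b}(g)=\Phi_{ab}(g)\,\Phi_{ab}(g^{-1})\in\Z[g+g^{-1}]\enspace,$$
and let $B_G\subseteq\Z[G]^\times$ be the group generated by all these elements.

If $\tilde G\to G$ is a surjection of finite groups, then $g$ has a lift whose
order has the same prime divisors as the order of $g$. Therefore
\begin{equation}\label{Bonto}
B_{\tilde G}\to B_G\quad\text{is surjective}.
\end{equation}

Let $\nr$ denote the reduced norm, and let $\mathcal E_G$ be the unit group of the
maximal order of the centre of $\Q[G]$. The next lemma is a variant of a theorem
of Bass \cite{Bass}.

\begin{lemma}\label{bass}
The group $\nr(B_G)$ has finite index in $\mathcal E_G$.
\end{lemma}

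\begin{proof}
For $z\in\mathcal E_G$ and an irreducible character $\chi$, let $z_\chi$ be the
scalar by which $z$ acts in $\chi$. For a complex class function
$\theta=\sum_\chi\theta_\chi\chi$, put
$$\langle z,\theta\rangle_G=\sum_\chi\theta_\chi\log|z_\chi|\enspace.$$
Let $V$ be the space of class functions invariant under $g\mapsto g^{-1}$. Let
$V_0$ consist of those which are constant on the generators of each cyclic
subgroup. By Dirichlet's unit theorem, the pairing identifies
$\mathcal E_G\otimes\mathbb C$ with the dual of $V/V_0$. So we must show that a
function $\theta\in V\setminus V_0$ is not orthogonal to $\nr(B_G)$.

Choose a cyclic subgroup $C=\langle g\rangle$, of least order $n$, on whose
generators $\theta$ is not constant. There is a nontrivial Dirichlet character
$\xi$ modulo $n$ such that $c=\sum_k\bar\xi(k)\theta(g^k)$ is nonzero, where $k$
runs over $(\Z/n\Z)^\times$. For $x\in C$ set
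$\theta'(x)=\sum_k\bar\xi(k)\theta(x^k)$. By minimality of $n$, the function
$\theta'$ vanishes on non-generators. Hence $\theta'(g^m)=c\,\xi(m)$ for all $m$.

Write $\theta'=\sum_\lambda c_\lambda\lambda$ in terms of the characters of $C$.
The trivial character does not occur, and $\theta'$ is invariant under inversion.
For $j$ prime to $n$, expanding the logarithm gives
$$\sum_{\lambda\ne1}c_\lambda\log|1-\lambda(g^j)|
=-\sum_{m\ge1}\frac{\theta'(g^{jm})}{m}=-c\,\xi(j)L(1,\xi)\enspace.$$
We have $\langle\nr(x),\theta\rangle_G=\langle x,\theta|_C\rangle_C$ for
$x\in\Z[C]^\times$. It follows that
\begin{align*}
\sum_k\bar\xi(k)\,\big\langle\nr(u_{a,b}(g^k)),\theta\big\rangle_G
&=\big\langle u_{a,b}(g),\theta'\big\rangle_C\\
&=-2c\,(1-\xi(a))(1-\xi(b))\,L(1,\xi)\enspace.
\end{align*}
This is nonzero if $a$ and $b$ are chosen with $\xi(a)\ne1$ and $\xi(b)\ne1$.
\end{proof}

\subsection{The definite components}\label{definite}

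Fix $d\ge1$. If $d\ge2$, set $\JJ_G=\Z[G]$. If $d=1$, let $\JJ_G$ be the two-sided
ideal of $\Z[G]$ generated by the elements
$$(g+g^{-1})h-h(g+g^{-1})\qquad(g,h\in G)\enspace.$$
In both cases a surjection $\tilde G\to G$ maps $\JJ_{\tilde G}$ onto $\JJ_G$. Let
$e_G$ be the central idempotent such that $\Q\JJ_G=e_G\Q[G]$. Note that
$(1-e_G)u$ is central for every $u\in B_G$.

\begin{lemma}\label{components}
No simple factor of $M_d(e_G\Q[G])$ is a totally definite quaternion algebra.
Every simple factor of $M_d((1-e_G)\Q[G])$ is a field or a totally definite
quaternion algebra.
\end{lemma}

\begin{proof}
This is clear for $d\ge2$, so let $d=1$. The factors of $(1-e_G)\Q[G]$ are those
in which every $g+g^{-1}$ is central. In a totally definite quaternion algebra,
$g+g^{-1}$ is the reduced trace of $g$. This proves the first assertion.

Conversely, let $\rho$ be an irreducible unitary representation in which every
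$g+g^{-1}$ acts as a scalar. Every self-adjoint element of the real algebra
$\rho(\R[G])$ is then a real scalar. Applying this to $x^*x$, we see that
$\rho(\R[G])$ is a division algebra. So it is commutative or equal to Hamilton's
quaternions. This holds for all $\rho$ belonging to the given factor, which proves
the second assertion.
\end{proof}

For a prime $p$, consider the following normal subgroups of $GL_d(\Z_p[G])$:
\begin{itemize}
\item $K_p(G)$, the group of matrices congruent to $1$ modulo $\Z_p\JJ_G$;
\item $C_p(G)$, the closure of the commutator subgroup of $K_p(G)$;
\item $T_p(G)$, the group of matrices $s$ with $\nr(s)=1$ and $(1-e_G)s=1-e_G$.
\end{itemize}

\begin{lemma}\label{local}
The group $\prod_pC_p(G)$ has finite index in $\prod_pT_p(G)$. For every
surjection $\tilde G\to G$, the map $C_p(\tilde G)\to C_p(G)$ is surjective.
\end{lemma}

\begin{proof}
Clearly $C_p(G)\subseteq T_p(G)$. Both $T_p(G)$ and $K_p(G)\cap T_p(G)$ are
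compact open subgroups of $SL_d(e_G\Q_p[G])$, whose Lie algebra is semisimple. So
the closed commutator subgroup of $K_p(G)\cap T_p(G)$ is open, and
$[T_p(G):C_p(G)]$ is finite.

For almost all $p$ we have $p\nmid2\#G$ and $\Z_p\JJ_G=e_G\Z_p[G]$. Then $K_p(G)$
is a product of groups $GL_n(R)$, where $R$ is a discrete valuation ring in which
$2$ is a unit, and $T_p(G)$ is the product of the groups $SL_n(R)$. Elementary
matrices generate $SL_n(R)$ and are commutators in $GL_n(R)$. Hence
$C_p(G)=T_p(G)$.

A surjection of finite $\Z_p$-algebras is surjective on units. Apply this to the
rings obtained by adjoining an identity to $M_d(\Z_p\JJ_{\tilde G})$ and
$M_d(\Z_p\JJ_G)$. We find that $K_p(\tilde G)\to K_p(G)$ is surjective, and the
last assertion follows by compactness.
\end{proof}

\subsection{Uniform extension of automorphisms}

\begin{proposition}\label{uniform}
Let $X$ be a locally free $\Z[G]$-module of rank $d$. There is a subgroup $A_X$ of
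finite index in $\Aut_G(X)$ with the following property. Let $\tilde G\to G$ be a
surjection of finite groups with kernel $H$, and let $\tilde X$ be a locally free
$\Z[\tilde G]$-module with $\tilde X^H=X$. Then every element of $A_X$ extends to
an automorphism of $\tilde X$.
\end{proposition}

\begin{proof}
We let automorphisms act on the right. For each $p$ choose a basis of
$X_p=\Z_p\otimes X$, so that $\alpha\in\Aut_G(X)$ has a matrix
$\alpha_p\in GL_d(\Z_p[G])$. Identify $u\in B_G$ with the diagonal matrix
$(u,1,\dots,1)$. Define
$$A_X=\{\alpha:\text{there is $u\in B_G$ such that
$\alpha_p\in u\,C_p(G)$ for all $p$}\}\enspace.$$
This is a group, because the $C_p(G)$ are normal.
\smallskip

\emph{The index is finite.} By Lemma \ref{bass}, the automorphisms $\alpha$ with
$\nr(\alpha)\in\nr(B_G)$ form a subgroup of finite index. For each of them choose
$u\in B_G$ with $\nr(u)=\nr(\alpha)$, and consider the family
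$(u^{-1}\alpha_p)_p$.

Since $(1-e_G)u$ is central, the $(1-e_G)$-component of this family comes from a
single automorphism, of reduced norm $1$, of the lattice $(1-e_G)X$. By Lemma
\ref{components}, such automorphisms form a discrete subgroup of a compact group,
so they are finite in number. Two families with the same $(1-e_G)$-component
differ by an element of $\prod_pT_p(G)$. By Lemma \ref{local}, the families
therefore fall into finitely many cosets of $\prod_pC_p(G)$. If the families of
$(\alpha,u)$ and $(\alpha',u')$ lie in the same coset, then
$\alpha'_p\alpha_p^{-1}\in u'u^{-1}C_p(G)$ for all $p$, that is,
$\alpha'\alpha^{-1}\in A_X$. Thus $A_X$ has finite index.
\smallskip

\emph{Local extensions.} The trace of $H$ maps a basis of $\tilde X_p$ to a basis
of $X_p$, and $GL_d(\Z_p[\tilde G])\to GL_d(\Z_p[G])$ is surjective. So we can
choose a basis of $\tilde X_p$ whose trace is the chosen basis of $X_p$.
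Restriction of automorphisms is then the natural map on matrices.

Let $\alpha\in A_X$ and write $\alpha_p=uc_p$ with $c_p\in C_p(G)$. By
\eqref{Bonto} and Lemma \ref{local}, we can lift $u$ to
$\tilde u\in B_{\tilde G}$ and $c_p$ to $\tilde c_p\in C_p(\tilde G)$. Then
$\tilde\alpha_p=\tilde u\tilde c_p$ is an automorphism of $\tilde X_p$ which
extends $\alpha$ and has reduced norm $\nr(\tilde u)$.
\smallskip

\emph{The global extension.} Let $\varepsilon$ be the idempotent of the trivial
character of $H$, and put $e'=(1-\varepsilon)e_{\tilde G}$. Write
$\tilde\alpha_p=(\gamma_p,\beta_p)$ according to the decomposition
$1=(1-e')+e'$. On $\varepsilon\Q_p\tilde X$, the map $\gamma_p$ is $\alpha$. On
$(1-\varepsilon)(1-e_{\tilde G})\Q_p\tilde X$, it is multiplication by the central
element $(1-e_{\tilde G})\tilde u$. Hence all the $\gamma_p$ come from one
automorphism $\gamma$ of $(1-e')\Q\tilde X$.

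Let $B\cong M_d(e'\Q[\tilde G])$ be the endomorphism algebra of $e'\Q\tilde X$.
Choose $\beta\in B^\times$ of reduced norm $e'\nr(\tilde u)$, for instance a
diagonal matrix. Then $(\beta^{-1}\beta_p)_p$ is a finite ad\`ele of $SL_1(B)$.
The finite ad\`eles $(\kappa_p)_p$ of $SL_1(B)$ such that $(1,\kappa_p)$ is an
automorphism of $\tilde X_p$ for all $p$ form an open subgroup.

By Lemma \ref{components}, no simple factor of $B$ is a totally definite
quaternion algebra. The strong approximation theorem \cite[Theorem 7.12]{PR}
therefore says that $SL_1(B)$ is dense in its group of finite ad\`eles. So there
are $\sigma\in SL_1(B)$ and $(\kappa_p)_p$ as above with
$\sigma=\beta^{-1}\beta_p\kappa_p$ for all $p$. The automorphism
$$(\gamma,\beta\sigma)=\tilde\alpha_p\cdot(1,\kappa_p)$$
of $\Q\tilde X$ maps every $\tilde X_p$ onto itself. It is the required extension
of $\alpha$.
\end{proof}

\subsection{Passage to the limit}\label{passage}

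\begin{proof}[Proof of Theorem \ref{patch}]
Choose a cofinal decreasing sequence $(U_n)$ of open normal subgroups. Let $I_n$
be the nonempty set of isomorphisms $M^{U_n}\to M'^{U_n}$. The group
$\Aut(M^{U_n})$ acts simply transitively on $I_n$. So its subgroup $A_n$, given by
Proposition \ref{uniform}, has finitely many orbits.

For $m\ge n$, the image of the restriction map $I_m\to I_n$ is nonempty, and it is
a union of $A_n$-orbits by that proposition. These images decrease with $m$, so
they stabilize at a nonempty set $I'_n$. The maps $I'_{n+1}\to I'_n$ are
surjective. Hence $\varprojlim I_n$ is nonempty, and any of its elements is an
isomorphism $M\to M'$.
\end{proof}

We shall combine this with the classical cancellation theorem
\cite[\S51]{CR}. Two locally free $\Z[G]$-modules of the same rank $d$ and the same
class are isomorphic if $d\ge2$, or if $G$ has no irreducible symplectic character
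of degree $2$.

\begin{proof}[Proof of Theorem \ref{nib}]
By Noether's theorem $\OO_N$ is locally free of rank $d$, and
$C(\Gamma,\Z)^U\cong\Z[\Gamma/U]$. So (i) is a case of Theorem \ref{patch}.
Assertion (ii) follows from (i), from \eqref{taylor} and from cancellation. For a
layer $F$, the module $\OO_F\oplus\OO_F$ has trivial class by \eqref{taylor} and
has rank at least $2$, so it is free. Theorem \ref{patch} then gives (iii).
\end{proof}

The comparison theorems recalled in the Introduction pass to the limit as well.
Normalize each finite valuation $w$ of $N$ by $w(E^\times)=\Z$. Let $\C_{N/E}$ be
the set of $x\in N$ with $w(x)>-1$ for all $w$. If the inertia groups have odd
order, let $\A_{N/E}$ be the set of $x\in N$ with $w(x)>-1/2$ for all $w$. These
modules meet a layer $F$ in the inverse different of $F/E$ and in its square root.
They are locally free, as are all Galois-stable ideals of tame extensions
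\cite{Ullom}. By Theorem \ref{patch}, cancellation and \cite{Chase,Erez,CV}, we
get the following.

\begin{corollary}
Under the assumption of Theorem \ref{nib}\textup{(ii)}, one has
$\C_{N/E}\cong\OO_N$. If moreover $\Gamma$ has odd order, or $N/E$ is locally
abelian with inertia groups of odd order, then $\A_{N/E}\cong\OO_N$.
\end{corollary}

\section{Signs of global determinants}\label{sec:signs}

\subsection{The kernel of $t_G$}\label{kernel}

We follow the notation of \cite{F83}. Let $G$ be a finite group, let $R_G$ be its
group of virtual characters, and let $\Omega=\Gal(\overline\Q/\Q)$. The group
$R_G^s$ of symplectic virtual characters is generated by the irreducible
symplectic characters and the sums $\chi+\bar\chi$.

Let $\Sigma(G)$ be the group of $\Omega$-invariant homomorphisms
$R_G^s\to\{\pm1\}$ which are trivial on all $\chi+\bar\chi$. For a tame
$G$-extension, $W_{N/E}$ lies in $\Sigma(G)$, by the functional equation and
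\cite[I, Proposition 6.2]{F83}. For $w\in\Sigma(G)$, let
$\tilde w:R_G\to\{\pm1\}$ be the homomorphism equal to $w$ on the irreducible
symplectic characters and to $1$ on the other irreducible characters. In
Fr\"ohlich's Hom-description, $t_G(w)$ is the class of the function with component
$\tilde w$ at the finite places and $1$ at the infinite ones.

Let $\D(G)$ be the group of those $f\in\Hom_\Omega(R_G,\overline\Q^\times)$ which
lie in $\Det(\Z_p[G]^\times)$ for every prime $p$. Each value $f(\chi)$ is a unit
of $\Q(\chi)$.

\begin{lemma}\label{kert}
Let $w\in\Sigma(G)$. Then $t_G(w)=1$ if and only if there is $f\in\D(G)$ such
that $w(\phi)f(\phi)$ is totally positive for every $\phi\in R_G^s$.
\end{lemma}

\begin{proof}
The class is trivial if and only if there is
$f_0\in\Hom_\Omega(R_G,\overline\Q^\times)$ with $f_0\tilde w\in\D(G)$ and
$f_0\in\Det(\R[G]^\times)$. The last condition says that $f_0$ is totally positive
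on the irreducible symplectic characters \cite[I, Proposition 2.2]{F83}. Put
$f=f_0\tilde w$, and note that $f(\chi+\bar\chi)=f(\chi)\overline{f(\chi)}$ is
always totally positive.
\end{proof}

Let $H$ be a subgroup of $G$. By the functoriality of determinants
\cite[Theorem 12]{F83}, the maps $f\mapsto f\circ\Ind_H^G$ and
$f\mapsto f\circ\Res^G_H$ send $\D(G)$ to $\D(H)$ and $\D(H)$ to $\D(G)$. Compose
them and use that $\Ind_H^G\Res^G_H\chi=\chi\cdot\Ind_H^G1$. We see that if
$f\in\D(G)$ and $\eta$ is an integral combination of permutation characters, then
$\chi\mapsto f(\eta\chi)$ lies in $\D(G)$.

\subsection{The group logarithm and real elements}

Let $P$ be a finite $2$-group and let $R$ be the ring of integers of a finite
unramified extension of $\Q_2$. Write $R\{P\}$ for the free $R$-module on the
conjugacy classes $[g]$ of $P$. The integral logarithm of Oliver and Taylor is the
homomorphism
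$$\LL:R[P]^\times\to R\{P\}\enspace,\qquad
\LL(u)=\log u-\tfrac12\Psi(\log u)\enspace,$$
where $\Psi$ acts as Frobenius on $R$ and sends $[g]$ to $[g^2]$. It commutes with
group homomorphisms, with extension of $R$, and with the $R$-linear involution
$x\mapsto\bar x$ induced by $g\mapsto g^{-1}$. We need the following facts
\cite[Theorems 6.6 and 7.3]{Oliver}.
\begin{enumerate}
\item[(L1)] The image of $\LL$ consists of the sums $\sum a_g[g]$ such that
$\prod(-g)^{\mathrm{Tr}_{R/\Z_2}(a_g)}=1$ in $\{\pm1\}\times P^{\mathrm{ab}}$.
\item[(L2)] If $\LL(u)=0$, then $\Det(u)=\Det(\zeta g)$ for some root of unity
$\zeta\in R$ and some $g\in P$.
\end{enumerate}
For $R=\Z_2$, the definition gives
\begin{equation}\label{logdet}
\chi(\LL(u))=\log\Det_\chi(u)-\tfrac12\log\Det_{\psi\chi}(u)\enspace,
\end{equation}
where $\psi\chi$ is the virtual character $g\mapsto\chi(g^2)$.

We call a surjection $\tilde P\to P$ of finite $2$-groups \emph{separating} if the
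image of every real element of $\tilde P$ is rational or strongly real in $P$. The
use of real classes to study the involution on $2$-adic Whitehead groups is
familiar from the work of Wall and Oliver on surgery groups. Here it yields a
positivity statement.

\begin{proposition}\label{positive}
Let $\tilde P\to P$ be separating and let $f\in\D(\tilde P)$. For every irreducible
symplectic character $\phi$ of $P$, the unit $f(\phi)$ is a square in $\Q(\phi)$.
In particular $f$ is totally positive on $R_P^s$.
\end{proposition}

\begin{proof}
Fix an embedding $\overline\Q\to\overline\Q_2$. Write $f=\Det(\tilde u)$ with
$\tilde u\in\Z_2[\tilde P]^\times$, and let $u$ be the image of $\tilde u$ in
$\Z_2[P]$.

For every $\chi$, all conjugates of the unit $f(\chi)/f(\bar\chi)$ have absolute
value $1$, so it is a root of unity. By \eqref{logdet}, $\chi$ and $\bar\chi$ take
the same value on $\LL(\tilde u)$. Thus $\LL(\tilde u)$, and with it $\LL(u)$, is
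invariant under the involution.

Let $c$ be a real class of $P$ which is not strongly real. We claim that its
coefficient in $\LL(u)$ is even. Suppose first that $c$ is rational. Its
characteristic function is then a rational combination of rational-valued
characters $\chi$. For such $\chi$, the values $f(\chi)$ and $f(\psi\chi)$ are
units of $\Z$. So the coefficient of $c$ is $0$ by \eqref{logdet}. Suppose next
that $c$ is not rational. Its coefficient is the sum of the coefficients in
$\LL(\tilde u)$ of the classes above $c$. By hypothesis none of these classes is
real, so inversion groups them in pairs with equal coefficients. This proves the
claim.

We can therefore write
$$\LL(u)=y+\bar y+[g_1]+\dots+[g_r]\enspace,$$
with $y\in\Z_2\{P\}$ and with $g_1,\dots,g_r$ strongly real. Choose $h_i$
inverting $g_i$ with $h_i^2=1$, and set $D_i=\langle g_i,h_i\rangle$. This is a
quotient of a dihedral group, so all its irreducible characters are orthogonal.
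They occur with even multiplicity in a symplectic representation. Hence
$\phi|_{D_i}=2\theta_i$ for a character $\theta_i$ with values in $k=\Q(\phi)$.

Take $R$ of degree $2\#P$ over $\Z_2$. By (L1) there are $v\in R[P]^\times$ and
$v_i\in R[D_i]^\times$ with $\LL(v)=y$ and $\LL(v_i)=[g_i]$. By (L2),
$$\Det(u)=\Det(\zeta g\,v\bar v\,v_1\cdots v_r)$$
for some $\zeta$ and $g$. The character $\phi$ is real, has even degree and has
trivial determinant. Therefore
$$f(\phi)=\Big(\zeta^{\phi(1)/2}\,\Det_\phi(v)\prod_{i=1}^r
\Det_{\theta_i}(v_i)\Big)^2\enspace.$$

The field $k$ is the maximal real subfield of $\Q(\mu_{2^n})$ for some $n\ge2$,
and it has a single prime above $2$. We have just shown that the unit $f(\phi)$ is
a square in an unramified extension of the completion at that prime. So
$k(\sqrt{f(\phi)})/k$ is unramified at all finite primes. If this extension were
nontrivial, it would give an unramified quadratic extension of $\Q(\mu_{2^n})$,
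because $\Q(\mu_{2^n})/k$ is ramified above $2$. But $\Q(\mu_{2^n})$ has odd class
number \cite[Theorem 10.4]{Washington}. So $f(\phi)$ is a square in $k$.
\end{proof}

\section{Real elements of tame Galois groups}\label{sec:real}

Let $K$ be a number field, let $M$ be its maximal tame pro-$2$ extension, and set
$\Pi=\Gal(M/K)$. Real places are allowed to become complex in $M$. In this section
we prove the following result, which supplies separating surjections in
arithmetic.

\begin{proposition}\label{stronglyreal}
Every real element of $\Pi$ is strongly real.
\end{proposition}

The argument follows the methods of Geyer and Neukirch for absolute Galois groups
(see \cite[Chapter XII]{NSW}). All cohomology has coefficients in $\Z/2\Z$.

\subsection{A local-global principle}

Let $F\subset M$ be a finite extension of $K$. By weak approximation, we can
prescribe a quadratic character of $F$ at finitely many places. If it is
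unramified above $2$, it factors through $\Gal(M/F)$. This determines the
decomposition group $D_w\subseteq\Pi$ of a finite place $w$ of $M$.
\begin{itemize}
\item If $w\mid2$, then $D_w\cong\Z_2$.
\item If $w\nmid2$, then $D_w$ is the Galois group of the maximal pro-$2$ extension
of the completion of $K$. So $D_w\cong\Z_2\rtimes\Z_2$, where Frobenius acts on
inertia by the cardinality $q$ of the residue field.
\end{itemize}
Since $q$ has infinite order in $\Z_2^\times$, a closed abelian subgroup of $D_w$
is in both cases trivial or isomorphic to $\Z_2$.

\begin{lemma}\label{hasse}
For every closed subgroup $A$ of $\Pi$, the restriction map
$$H^2(A)\to\prod_wH^2(A\cap D_w)$$
is injective, where $w$ runs over all places of $M$.
\end{lemma}

\begin{proof}
Let $\alpha$ lie in the kernel. Suppose first that $A=\Gal(M/F)$ is open. Then
$\alpha$ comes from a central extension $\mathcal G$ of a finite quotient
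$\Gal(L/F)$ by $\Z/2\Z$. Its image in the Brauer group of $F$ is locally trivial,
hence trivial. So the map from the absolute Galois group of $F$ to $\Gal(L/F)$
lifts to $\mathcal G$. At each place above $2$ the extension $L/F$ is unramified,
so there is an unramified local lift. It differs from the global lift by a local
quadratic character. After twisting by a global quadratic character, we may thus
assume that the lift is unramified above $2$. It then factors through $A$, and
$\alpha=0$.

In general, $\alpha$ is the restriction of a class $\alpha_0\in H^2(U_0)$, for some
open subgroup $U_0\supseteq A$. Outside a finite set of places of $K$, the
restriction of $\alpha_0$ to $U_0\cap D_w$ is inflated from the unramified quotient
$\Z_2$, so it vanishes. The remaining places of $M$ form a compact space $Y$.

For $w\in Y$, the class $\alpha_0$ vanishes on $A\cap D_w$. Hence it vanishes on
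$U_w\cap D_w$ for some open subgroup $U_w$ with $A\subseteq U_w\subseteq U_0$. By
conjugation it vanishes on $U_w\cap D_{w'}$ for all $w'$ in the open set $U_ww$.
Finitely many of these sets cover $Y$. Let $U$ be the intersection of $U_0$ with
the corresponding groups $U_w$. Then $\alpha_0|_U$ is locally trivial everywhere,
so it is trivial by the first case. Hence $\alpha=0$.
\end{proof}

\subsection{Abelian subgroups and real elements}

\begin{lemma}\label{abelian}
A closed abelian subgroup $A$ of $\Pi$ is trivial, of order $2$, or isomorphic to
$\Z_2$.
\end{lemma}

\begin{proof}
If $A$ is torsion-free, every $A\cap D_w$ is trivial or isomorphic to $\Z_2$. Then
$H^2(A)=0$ by Lemma \ref{hasse}. So $A$ is a free pro-$2$ group, and being abelian
it has rank at most $1$.

Otherwise $A$ contains an involution $c$. As $H^2(\langle c\rangle)\ne0$, Lemma
\ref{hasse} shows that $c$ lies in some $D_w$. The place $w$ must be archimedean,
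so $D_w=\langle c\rangle$. Let $\gamma\in A$. Then $D_{\gamma w}=\langle c\rangle$
as well.

Suppose that $\gamma w\ne w$. These two places are fixed by $c$, so they restrict
to distinct real places of the fixed field of $c$. They remain distinct on some
finite extension $F$ of $K$ inside that field. Choose $x\in F$ positive at one of
them, negative at the other, and a square at all places above $2$. Then
$\sqrt x\in M$, and $c$ both fixes $\sqrt x$ and changes its sign, which is absurd.
So $\gamma\in D_w$, and $A=\langle c\rangle$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{stronglyreal}]
Suppose that $hgh^{-1}=g^{-1}$. The closed subgroup generated by $g$ and $h^2$ is
abelian. By Lemma \ref{abelian} it is procyclic, so one of $g$ and $h^2$ generates
it. If $h^2$ does, then $h$ commutes with $g$. In this case $g^2=1$, and $g$ is
inverted by the identity. If $g$ does, then $h$ inverts $h^2$, so $h^4=1$. By Lemma
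\ref{abelian} there is no element of order $4$, so $h^2=1$.
\end{proof}

We shall descend to finite level by means of the next lemma.

\begin{lemma}\label{compact}
Let $\Pi'=\varprojlim P_n$ be the limit of a sequence of surjections of finite
$2$-groups. If every real element of $\Pi'$ is rational or strongly real, then
$P_n\to P_0$ is separating for large $n$.
\end{lemma}

\begin{proof}
Let $Z_n$ be the set of pairs $(g,h)\in P_n^2$ such that $hgh^{-1}=g^{-1}$ and the
image of $g$ in $P_0$ is neither rational nor strongly real. These finite sets
form an inverse system. Its limit is empty, since rational and strongly real
elements remain so in quotients. Hence $Z_n$ is empty for large $n$.
\end{proof}

\section{Root numbers recovered from rings of integers}\label{sec:root}

\subsection{Reduction to Sylow $2$-subgroups}

This is the only place where condition (O) is used.

\begin{lemma}\label{sylow}
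Let $N/E$ be a tame extension with finite group $G$ which satisfies
\textup{(O)}. If $\phi\in R_G^s$ vanishes on all elements of $2$-power order, then
$W_{N/E}(\phi)=1$.
\end{lemma}

\begin{proof}
The global root number is the product of the local root numbers
$W_v(\phi|_D)$, where $D$ is a decomposition group at $v$. For every character
$\chi$ of $D$ one has
\begin{equation}\label{hyperbolic}
W_v(\chi+\bar\chi)=\det\nolimits_\chi(r_v(-1))\enspace,
\end{equation}
where $r_v:E_v^\times\to D^{\mathrm{ab}}$ is the reciprocity map
\cite{Martinet}. If $v$ is archimedean, then $\phi|_D=0$.

Let $v$ be finite, of norm $q$, with inertia group $I$. The group $D$ is
metacyclic, hence supersolvable. So $D=D'\rtimes S$, where $D'$ has odd order and
$S$ is a $2$-group. Let $\pi:D\to S\subseteq D$ be the projection. Since
$\phi\circ\pi=0$, it is enough to prove that
$$W_v(\theta)=W_v(\theta\circ\pi)\quad\text{for all }\theta\in R_D^s\enspace.$$
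For $\theta=\chi+\bar\chi$ this follows from \eqref{hyperbolic}, because $\pi$
induces the identity on the $2$-part of $D^{\mathrm{ab}}$.

Now let $\theta$ be irreducible and symplectic. The constituents of its
restriction to $I\cap D'$ form one orbit under $\lambda\mapsto\lambda^q$, and this
orbit is stable under inversion. If it were nontrivial, $-1$ would be a power of
$q$ modulo an odd prime dividing $\#I$, contrary to (O). So $\theta$ factors
through $D/(I\cap D')$. In this quotient the image of $D'$ is central, since
$[D,D']\subseteq I\cap D'$. It has odd order and $\theta$ is real, so it acts
trivially. Thus $\theta=\theta\circ\pi$.
\end{proof}

A surjection $\tilde G\to G$ of finite groups maps a Sylow $2$-subgroup $\tilde P$
onto a Sylow $2$-subgroup $P$. We call it separating if $\tilde P\to P$ is.

\begin{proposition}\label{key}
Let $\tilde G\to G$ be separating. Let $\tilde N/E$ and $\tilde N'/E'$ be tame
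$\tilde G$-extensions with $(\OO_{\tilde N})=(\OO_{\tilde N'})$, and set
$w=W_{\tilde N/E}W_{\tilde N'/E'}$.
\begin{enumerate}
\item[(i)] If the kernel of $\tilde G\to G$ is a $2$-group, then $w$ is trivial on
$\Ind_P^GR_P^s$.
\item[(ii)] If both extensions satisfy \textup{(O)}, then $w$ is trivial on
$R_G^s$.
\end{enumerate}
The same conclusions hold for $w=W_{\tilde N/E}$ when $\tilde N/E$ is a single
extension with $(\OO_{\tilde N})=1$.
\end{proposition}

\begin{proof}
By \eqref{taylor} we have $t_{\tilde G}(w)=1$. Lemma \ref{kert} provides
$f\in\D(\tilde G)$ such that $wf$ is totally positive on $R^s_{\tilde G}$. Let
$\eta$ be an integral combination of permutation characters of $\tilde G$. By
\S\ref{kernel}, the function
$\theta\mapsto f(\eta\cdot\Ind_{\tilde P}^{\tilde G}\theta)$ lies in
$\D(\tilde P)$. Proposition \ref{positive} then gives
\begin{equation}\label{twisted}
w\big(\eta\cdot\Ind_{\tilde P}^{\tilde G}\theta\big)=1
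\quad\text{for all }\theta\in R_P^s\enspace.
\end{equation}
In case (i), $\tilde P$ is the full inverse image of $P$. So
$\Ind_{\tilde P}^{\tilde G}\theta$ is the inflation of $\Ind_P^G\theta$, and we
take $\eta=1$.

For (ii), let $\rho=\Ind_{\tilde P}^{\tilde G}1$. Its values $n_1,\dots,n_s$ on the
elements of $2$-power order are congruent to $[\tilde G:\tilde P]$ modulo $2$, so
they are odd. Expanding, we get
$$\prod_{i=1}^s(\rho-n_i)=n+\eta\rho\enspace,$$
where $n$ is odd and $\eta\in\Z[\rho]$. This character vanishes on the elements of
$2$-power order. Let $\phi\in R_G^s$. The product of $\phi$ with a permutation
character is symplectic, so Lemma \ref{sylow} shows that
$w((n+\eta\rho)\phi)=1$. Therefore
$$w(\phi)=w(n\phi)=w(\eta\rho\phi)
=w\big(\eta\cdot\Ind_{\tilde P}^{\tilde G}(\phi|_P)\big)=1\enspace,$$
by \eqref{twisted}.
\end{proof}

\subsection{Proofs of Theorems \ref{recover} and \ref{complete}}

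\begin{proof}[Proof of Theorem \ref{recover}]
Let $P$ be a Sylow $2$-subgroup of $G$ and put $K=N^P$. The maximal tame pro-$2$
extension $M$ of $N$ is Galois over $E$. It is also the maximal tame pro-$2$
extension of $K$. Write $M$ as an increasing union of finite Galois extensions
$N_n$ of $E$, with $N_0=N$. By Proposition \ref{stronglyreal} and Lemma
\ref{compact}, the map $\Gal(N_n/K)\to P$ is separating for some $n$.

Take $\tilde N=N_n$. Then $\tilde G\to G$ is separating, and its kernel is a
$2$-group. In particular, a $\tilde G$-extension satisfies (O) as soon as its
subextension with group $G$ does. The theorem now follows from Proposition
\ref{key}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{complete}]
Suppose that $W_{N/E}=W_{N'/E'}$. Corresponding layers have isomorphic rings of
integers, by \eqref{taylor} and cancellation. So $\OO_N\cong\OO_{N'}$ by Theorem
\ref{patch}. If $W_{N/E}=1$, there is a normal integral basis by Theorem
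\ref{nib}(ii).

For the converse statements, let $G$ be a finite quotient of $\Gamma$. Apply Lemma
\ref{compact} to a Sylow pro-$2$ subgroup of $\Gamma$. We obtain a finite quotient
$\tilde G$ of $\Gamma$ such that $\tilde G\to G$ is separating. If
$\OO_N\cong\OO_{N'}$, Proposition \ref{key}(ii) shows that the root numbers agree
on $R_G^s$. If $N/E$ has a normal integral basis, it shows that they are trivial
there. As $G$ is arbitrary, the proof is complete.
\end{proof}

\subsection{Quaternion groups}

We write $H_{4m}=\langle\sigma,\tau\rangle$ for the quaternion group of order $4m$,
where $\sigma$ has order $2m$, $\tau^2=\sigma^m$ and $\tau$ inverts $\sigma$.

\begin{remark}
A real element of order at most $4$ is rational. So the identity map of $G$ is
separating whenever the Sylow $2$-subgroups of $G$ have exponent at most $4$. For
a tame $G$-extension satisfying (O), Proposition \ref{key} then shows that
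$(\OO_N)=1$ only if $W_{N/E}=1$. This covers Fr\"ohlich's result for $H_8$ and the
binary tetrahedral extension of \cite{CV}, without computing any class group.

For $H_{16}$ a small cover is enough. Let
$$\tilde G=\langle a,b\mid a^{16}=b^4=1,\ bab^{-1}=a^7\rangle\enspace,$$
and map $a$ to $\sigma$ and $b$ to $\tau$. The elements above those of order $8$
are the $a^ib^{2j}$ with $i$ odd. None of them is real, since $-i$ is congruent to
neither $i$ nor $7i$ modulo $16$. All other elements of $H_{16}$ are rational. So
$\tilde G\to H_{16}$ is separating. The ring of integers of a tame
$\tilde G$-extension thus determines the root number of its quaternion
subextension of degree $16$.
\end{remark}

For $H_{20}$ the situation is different.

\begin{proposition}\label{invisible}
Let $\tilde G\to H_{20}$ be any surjection of finite groups, and let $\phi$ be an
irreducible symplectic character of $H_{20}$. There is $w\in\Sigma(\tilde G)$ with
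$t_{\tilde G}(w)=1$ and $w(\phi)=-1$.
\end{proposition}

\begin{proof}
Let $Y$ be a Sylow $5$-subgroup of $\tilde G$. By the Frattini argument, $\tau$
lifts to an element $h$ of $2$-power order which normalizes $Y$. By coprime action,
the centralizer of $h^2$ in $Y$ contains an element $y$ with nontrivial image in
$H_{20}$. Then $h$ inverts $x=y^{-1}hyh^{-1}$, and the group
$H=\langle x\rangle\rtimes\langle h\rangle$ maps onto $H_{20}$.

Define $f\in\Hom_\Omega(R_H,\overline\Q^\times)$ as follows. On linear characters
put $f=1$. Every other irreducible character $\chi$ has degree $2$, and $x$ acts
in it with eigenvalues $\zeta^{\pm1}$ of some order $5^j>1$. Put
$$f(\chi)=-(\omega+\omega^{-1})^2\enspace,\qquad\text{where }
\omega=\zeta^{5^{j-1}}\enspace.$$
This is a totally negative unit, congruent to $1$ modulo $1-\omega$.

Let $p\ne5$. The ring $\Z_p[\langle x\rangle]$ is the product of $\Z_p$ and the
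rings $\Z_p\otimes\Z[\zeta]$. On its units, $\Det_\chi$ is the norm from
$\Q(\zeta)$ to $\Q(\zeta+\zeta^{-1})$. This extension is unramified at $p$, so the
norm is surjective on local units. Hence $f\in\Det(\Z_p[H]^\times)$. At $5$, the
function $f$ lies in a pro-$5$ group and $\Det(\Z_5[H]^\times)$ is open. After
replacing $f$ by $f^{5^m}$ with $m$ large, we therefore have $f\in\D(H)$.

The function $f$ is totally negative on the irreducible symplectic characters of
$H$, and totally positive on all $\chi+\bar\chi$. So each value of
$f\circ\Res^{\tilde G}_H\in\D(\tilde G)$ on $R^s_{\tilde G}$ is totally positive or
totally negative. Its sign defines an element $w$ of $\Sigma(\tilde G)$, and
$t_{\tilde G}(w)=1$ by Lemma \ref{kert}. Finally $w(\phi)=-1$, since $\phi|_H$ is
irreducible.
\end{proof}

\end{document}
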